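\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tM}{\tilde M}
\newcommand{\tx}{\tilde x}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
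\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\title[Deformations of arbitrary order]{Deformations of twisted harmonic maps to arbitrary order and their convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a twisted harmonic map can be deformed to arbitrary order along with its representation. A representation of the fundamental group of a closed Riemannian manifold with coefficients in $\R[t]/(t^{m+1})$ admits a harmonic map of order $m$ if and only if its reductions modulo $t^{j+1}$ are semisimple for all $j\le m/2$. Along a real analytic curve of representations there is no further obstruction: either the harmonic maps can be chosen analytically in $t$, or they leave every bounded set as $t\to0$. For arbitrary bounded families, we prove that harmonic metrics stay at uniformly bounded distance from the minimal metrics of Kempf and Ness. Finally, we show that with two parameters the existence of a continuous family of harmonic maps is no longer a property of the representations alone.
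\end{abstract}

\maketitle

\section*{Introduction}

The existence theory of harmonic maps into nonpositively curved spaces goes back to Eells and Sampson \cite{ES64}. Its twisted version, due to Donaldson \cite{Do87} and Corlette \cite{Co88}, says that a representation of the fundamental group of a closed Riemannian manifold admits an equivariant harmonic map exactly when it is reductive. How this map depends on the representation is a delicate matter at reducible points, where it is not unique and the Jacobi operator has a kernel.

Spinaci \cite{Sp14} studied this question up to the second order. He showed that first order deformations always exist, and found a moment map condition which is sufficient at the second order. For complex groups he proved it necessary for the existence of deformations along both a direction $c$ and the direction $ic$, and he left open whether it is necessary along $c$ alone. Later results on actual families concern situations in which the centralizer does not jump. Slegers \cite{Sl20} proved analytic dependence under a non-degeneracy assumption which makes the harmonic map unique. Over K\"ahler manifolds, Azam and Rayan \cite{AR26} treated stable families and locally split polystable families of constant type; they also gave analytic families of polystable Higgs bundles with no continuous harmonic metric. Higher order expansions for isomonodromic deformations of stable objects appear in \cite{HSYZ26}. Our purpose is to give a necessary and sufficient condition which holds at every order and for actual one-parameter families, with no assumption on centralizers.

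Let $M$ be a closed connected Riemannian manifold, $\tM$ its universal cover, $\tx_0\in\tM$ a base point and $\Gamma=\pi_1(M)$. Let $G$ be the group of real points of a reductive linear algebraic group; complex groups are included, by restriction of scalars. By \cite{Mo55} we may assume that $G\subset\GL_n(\R)$ is stable under transposition. With $K=G\cap O(n)$, the symmetric space $N=G/K$ is then totally geodesic in the space $N_n=\GL_n(\R)/O(n)$ of inner products on $\R^n$.

Put $A_m=\R[t]/(t^{m+1})$. Given $\rho\colon\Gamma\to G(A_m)$ and $j\le m$, write $\rho^{[j]}$ for its reduction modulo $t^{j+1}$, and $\rho_0=\rho^{[0]}$. We call $\rho^{[j]}$ \emph{semisimple} if every $\Gamma$-stable submodule of $A_j^n$ which is an $A_j$-direct summand has a $\Gamma$-stable complement. For $j=0$ this means that $\rho_0$ is reductive. A harmonic map of order $m$ is an $m$-jet of maps $f_t\colon\tM\to N$ whose tension field is $O(t^{m+1})$ (Definition \ref{defn:order}).

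\begin{theoremintro}\label{thm:A}
Let $\rho\colon\Gamma\to G(A_m)$ be a representation and $k=\lfloor m/2\rfloor$. A $\rho$-equivariant harmonic map of order $m$ exists if and only if $\rho^{[0]},\dots,\rho^{[k]}$ are semisimple.

In that case any two such maps agree modulo $t^{k+1}$ up to the centralizer of $\rho^{[k]}$ in $G(A_k)$. The $\rho_0$-equivariant harmonic maps which extend to order $m$ form a single orbit under the image of this centralizer in $G$.
\end{theoremintro}

For $m=0$ this is Corlette's theorem, which we use, and for $m=1$ it is the existence theorem of \cite{Sp14}. For $m=2$ it settles the question left open there (Corollary \ref{cor:second}). In general, obstructions occur only at even orders, and their vanishing does not depend on the metric of $M$. Every even order does occur (Example \ref{ex:orders}).

Now let $\rho_t\colon\Gamma\to G$ be a smooth family, defined for real $t$ near $0$, with Taylor expansions $\rho^{[j]}$. Let $\z_j\subset\g$ be the space of constant terms of the elements of $\g\otimes A_j$ fixed by $\Ad\rho^{[j]}$. These spaces decrease with $j$, and the \emph{depth} $\delta$ is the first index from which they are constant. The family is \emph{of finite type} if the centralizer of $\rho_t$ in $G$ has dimension $\dim\z_\delta$ for all small $t\neq0$. Real analytic families are always of finite type (Lemma \ref{lemma:type}).

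\begin{theoremintro}\label{thm:B}
Let $\rho_t$ be a real analytic family (resp.\ a smooth family of finite type). The following are equivalent:
\begin{enumerate}
\item For $t$ near $0$ there are $\rho_t$-equivariant harmonic maps $f_t$ depending analytically (resp.\ smoothly) on $t$;
\item For some sequence $t_\nu\to0$, $t_\nu\ne0$, there are $\rho_{t_\nu}$-equivariant harmonic maps $f_\nu$ with $f_\nu(\tx_0)$ bounded in $N$;
\item Every $\rho^{[j]}$ is semisimple;
\item $\rho^{[j]}$ is semisimple for $j=0$ and for the finitely many $j$ with $\z_j\ne\z_{j-1}$.
\end{enumerate}
When they hold, every $\rho_0$-equivariant harmonic map which extends to order $2\delta$ belongs to a family as in (1).
\end{theoremintro}

We draw two consequences. Along any analytic curve of reductive representations, the harmonic maps become analytic after a ramified change of parameter and a meromorphic conjugation (Corollary \ref{cor:puiseux}). If $M$ is K\"ahler, the second order conditions of \cite{Sp14} already suffice to produce an analytic family of representations and harmonic maps with a given tangent direction (Corollary \ref{cor:kahler}).

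The implication (2)$\Rightarrow$(3) comes from an estimate which needs no parameter at all. Fix a finite symmetric generating set $S$ of $\Gamma$. For $y\in N_n$ put $\|\rho\|_y^2=\sum_{\gamma\in S}|\rho(\gamma)|_y^2$, where $|\cdot|_y$ is the Hilbert--Schmidt norm. For reductive $\rho\colon\Gamma\to G$, let $\Min(\rho)\subset N_n$ be the set where $y\mapsto\|\rho\|_y$ is minimal. Let $\Har(\rho)\subset N$ be the set of values at $\tx_0$ of the $\rho$-equivariant harmonic maps.

\begin{theoremintro}\label{thm:C}
For every $B$ there is $R=R(M,n,S,B)$ such that, for every reductive $\rho\colon\Gamma\to G$ with $\min_{y\in N_n}\|\rho\|_y\le B$,
$$
\big|\dist(y,\Har(\rho))-\dist(y,\Min(\rho))\big|\le R\qquad\text{for all }y\in N.
$$
In particular, a relatively compact set of reductive representations admits harmonic maps with bounded values at $\tx_0$ if and only if the sets $\Min(\rho)$ all meet a fixed ball.
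\end{theoremintro}

One might hope that Theorems \ref{thm:A} and \ref{thm:B} extend to several parameters. They do not. Example \ref{ex:two} is a two-parameter analytic family which has analytic harmonic maps for one metric on $M$, and no continuous ones for another. So with several parameters boundedness still has an algebraic criterion, by Theorem \ref{thm:C}, but continuity has none. The finite type assumption cannot be dropped either (Example \ref{ex:flat}).

Several of the tools are borrowed. The Chern--Weil identity is the one behind the necessity part of \cite{Co88}, and we use the theory of minimal vectors of \cite{KN79,RS90}. Our normal form starts from the moment map condition of \cite{Sp14} and iterates it along a chain of stabilizers. A similar induction on stabilizers is used in \cite{AKLM00} to lift curves over invariants. The passage from $\gl_n$ to $\g$ by an invariant projection is Richardson's \cite{Ri67}, and the rescaled implicit function argument is in the manner of Tougeron \cite{To72}.

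\subsection*{Organization of the paper}
Section \ref{sec:order} sets up the harmonic map equation over $A_m$ and proves the necessity and uniqueness parts of Theorem \ref{thm:A}. Section \ref{sec:normal} constructs normal frames, from which existence follows in Section \ref{sec:formal}. Theorem \ref{thm:C} is proved in Section \ref{sec:uniform}, and Theorem \ref{thm:B} and its corollaries in Section \ref{sec:convergence}. The examples are in Section \ref{sec:examples}.

\section{Harmonic maps of order $m$}\label{sec:order}

The group $G(A_m)$ is the group of $m$-jets of curves in $G$, so it acts on the manifold $J^mN$ of $m$-jets of curves in $N$.

\begin{defn}\label{defn:order}
A \emph{map of order $m$} is a smooth map $f\colon\tM\to J^mN$. Its \emph{central value} is the induced map $\tM\to N$. It is $\rho$-equivariant if $f(\gamma x)=\rho(\gamma)f(x)$. It is \emph{harmonic} if the smooth families $f_t$ which represent it locally have tension field $O(t^{m+1})$.
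\end{defn}

For $m=1,2$, differentiating these conditions gives the definitions of \cite[\S\S3, 5]{Sp14}.

\begin{notation}
Suppose that $\rho_0$ is reductive, and fix a $\rho_0$-equivariant harmonic map $f_0$. Let $\calA^i$ be the space of smooth $\Ad\rho_0$-equivariant $\g$-valued $i$-forms on $\tM$. We write $*$ for the pointwise adjoint with respect to $f_0$, and $\scal{\xi}{\eta}=\int_M\trace(\xi\eta^*)$ for the $L^2$ product. Both are extended $A_m$-linearly, and are also used for $\gl_n$-valued forms. The operator $b\mapsto[b,\xi]$ is symmetric when $\xi=\xi^*$.

Let $H$ be the centralizer of $\rho_0$ in $G$; its Lie algebra is the kernel of $\de$ on $\calA^0$. The adjoint of a flat endomorphism of a harmonic bundle is flat \cite[\S1]{Sp14}, so $H$ is stable under $*$. It acts on $\calA^i$ by conjugation, commuting with $\de$, and $h^*$ acts as the adjoint of $h$. Each form lies in a finite-dimensional rational $H$-submodule.

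Finally, write $\gl_n=\g\oplus\mathfrak m$, where $\mathfrak m$ is the orthogonal of $\g$ for the trace form. This splitting is $\Ad G$-invariant. Fix a compactly supported smooth function $\varphi\ge0$ on $\tM$ with $\sum_\gamma\varphi(\gamma^{-1}x)=1$, equal to $1$ on a small ball $\Omega_0$ about $\tx_0$.
\end{notation}

\begin{defn}
A \emph{frame} of $\rho\colon\Gamma\to G(A_m)$ is a smooth map $u\colon\tM\to G(A_m)$ such that $u(\gamma x)=\rho(\gamma)u(x)\rho_0(\gamma)^{-1}$, and whose reduction $u_0$ modulo $t$ is a constant element of $H$. Its \emph{connection form} is
$$
a=u^{-1}\de u=ta_1+\dots+t^ma_m,\qquad a_p\in\calA^1 .
$$
Frames $u_t$ of a smooth or analytic family $\rho_t$ are defined in the same way.
\end{defn}

\begin{lemma}\label{lemma:frames}
Frames with $u_0=1$ exist, both over $A_m$ and for smooth or analytic families. In the latter case they have the regularity of $\rho_t$ in $t$. Every frame of a truncation $\rho^{[j]}$ lifts to a frame of $\rho$, or of $\rho_t$.
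\end{lemma}
\begin{proof}
The matrix function $w_t(x)=\sum_\gamma\varphi(\gamma^{-1}x)\rho_t(\gamma)\rho_0(\gamma)^{-1}$ has the required equivariance, and $w_0=1$. A matrix near $1$ is uniquely of the form $ge^X$, with $g\in G$ near $1$ and $X\in\mathfrak m$ near $0$. Let $u_t$ be the $G$-factor of $w_t$ on a relatively compact open set which surjects onto $M$. For small $t$, uniqueness of the factorization shows that $u_t$ is equivariant wherever this makes sense, so it extends to $\tM$. The same construction works over $A_m$. Any frame of $\rho^{[j]}$ is the truncation of $u_t\,h\,e^{\eta}$ for some $h\in H$ and $\eta\in t\calA^0[t]$, and this expression is a lift.
\end{proof}

Put $D_a=\de+a$, so that $D_a\xi=\de\xi+[a,\xi]=u^{-1}\de(u\xi u^{-1})u$. Replacing $u$ by $ug^{-1}$ replaces $a$ by
\begin{equation}\label{eqn:gauge}
g\cdot a=gag^{-1}-(\de g)g^{-1}=a-(D_ag)g^{-1}.
\end{equation}
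Split $D_a=\nabla_a+\beta_a$ into its metric and self-adjoint parts with respect to $f_0$, and set
$$
\Phi(a)=\nabla_a^*\beta_a .
$$
This is a self-adjoint element of $\calA^0\otimes A_m$, and it is defined for any $a\in\calA^1\otimes A_m$. The equivariant map $u\cdot f_0$ is harmonic if and only if $\Phi(a)=0$ \cite{Co88}; in particular $\Phi(0)=0$. Since the exponential map of $N$ is a diffeomorphism, every $\rho$-equivariant map of order $m$ equals $ue^{-s}\cdot f_0$ for a unique self-adjoint $s\in\calA^0\otimes A_m$.

\begin{lemma}
Let $\eta$ and $\pi$ be equivariant $\gl_n$-valued functions with $\pi=\pi^*=\pi^2$, and let $\xi,s$ be self-adjoint elements of $\calA^0\otimes A_m$. Put $b_\tau=e^{\tau s}\cdot a$. Then
\begin{align}
\scal{\Phi(a)}{\eta}&=\scal{\beta_a}{D_a\eta},\label{eqn:one}\\
\scal{\Phi(a)}{\xi}&=\scal{a}{\de\xi}+\tfrac12\scal{a}{[a,\xi]},\label{eqn:two}\\
\tfrac{\de}{\de\tau}\scal{\Phi(b_\tau)}{\xi}&=-\scal{D_{b_\tau}s}{D_{b_\tau}\xi},\label{eqn:three}\\
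2\scal{\Phi(a)}{\pi}&=\|(1-\pi)D_a\pi\|^2-\|\pi D_a\pi\|^2.\label{eqn:CW}
\end{align}
\end{lemma}
\begin{proof}
Identity \eqref{eqn:one} holds because $\scal{\beta_a}{[\beta_a,\eta]}=0$.

Write $a=a'+a''$ with $a'$ self-adjoint and $a''$ skew, so that $\beta_a=\beta_0+a'$. We have $\scal{\beta_0}{\de\xi}=0$ since $f_0$ is harmonic. Next, $\scal{\beta_0}{[a,\xi]}=\scal{[\beta_0,\xi]}{a}=\scal{\de\xi}{a''}$, since $[\beta_0,\xi]$ is the skew part of $\de\xi$. Also $\scal{a'}{[a,\xi]}=\frac12\scal{a}{[a,\xi]}$, since $[\,\cdot\,,\xi]$ is symmetric and exchanges self-adjoint and skew forms. Adding the remaining term $\scal{a'}{\de\xi}$ gives \eqref{eqn:two}.

The derivative of \eqref{eqn:two} in a direction $b$ is $\scal{b}{D_a\xi}$, and $\dot b_\tau=-D_{b_\tau}s$. This gives \eqref{eqn:three}.

Finally, $X=(1-\pi)D_a\pi$ and $Y=\pi D_a\pi$ are the two off-diagonal blocks of $D_a\pi$, whose diagonal blocks vanish. The skew part of $D_a\pi$ is $[\beta_a,\pi]$, so the corresponding blocks of $\beta_a$ are $\frac12(X-Y^*)$ and $\frac12(X^*-Y)$. Now \eqref{eqn:CW} follows from \eqref{eqn:one}.
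\end{proof}

We shall use repeatedly that if $\eta$ vanishes to order exactly $v$ in $t$, then $\|\eta\|^2$ vanishes to order exactly $2v$, with positive leading coefficient.

\begin{prop}\label{prop:necessity}
Let $f$ be a $\rho$-equivariant harmonic map of order $m$, and $k=\lfloor m/2\rfloor$. Then $\rho^{[j]}$ is semisimple for $j\le k$. If $f'$ is another such map, then $f'\equiv z\cdot f$ modulo $t^{k+1}$ for some $z\in G(A_k)$ centralizing $\rho^{[k]}$.
\end{prop}
\begin{proof}
Take the central value of $f$ as $f_0$. Then $f=u\cdot f_0$ for a frame $u$ with $\Phi(a)=0$.

Let $F\subset A_j^n$ be a stable direct summand. Lift the orthogonal projection onto $u^{-1}F$ to an equivariant self-adjoint idempotent $\pi$ over $A_m$: take any self-adjoint lift and iterate $X\mapsto3X^2-2X^3$. Since $F$ is constant, $(1-\pi)D_a\pi=O(t^{j+1})$. By \eqref{eqn:CW} and $m\ge2j$, we get $\|\pi D_a\pi\|^2=O(t^{2j+1})$, hence $D_a\pi=O(t^{j+1})$. So, modulo $t^{j+1}$, the matrix $u\pi u^{-1}$ is a constant projection onto $F$ which commutes with $\rho^{[j]}$.

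Now write $f'=ue^{-s}\cdot f_0$. Integrating \eqref{eqn:three} with $\xi=s$ gives
$$
0=\int_0^1\|D_{b_\tau}s\|^2\,\de\tau=\int_0^1\big\|e^{\tau s}(D_as)e^{-\tau s}\big\|^2\,\de\tau\quad\text{in }A_m .
$$
Hence $D_as=O(t^{k+1})$. So $z=ue^{-s}u^{-1}$ is constant modulo $t^{k+1}$, and by equivariance it centralizes $\rho^{[k]}$.
\end{proof}

\section{Normal frames}\label{sec:normal}

Let $G'\subset\GL_n(\R)$ be a real algebraic group stable under adjunction. Suppose that it acts rationally on a finite-dimensional Euclidean space, with $g^*$ acting as the adjoint of $g$. A vector $v$ is \emph{minimal} if $\scal{\xi v}{v}=0$ for all $\xi$ in the Lie algebra of $G'$.

\begin{theorem}[\cite{RS90}; see also \cite{BL17}]\label{thm:RS}
\ \begin{enumerate}
\item An orbit is closed if and only if it contains a minimal vector. Its minimal vectors are then its vectors of least length, and they form one orbit of $\{g\in G':g^*g=1\}$.
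\item The stabilizer of a minimal vector is stable under adjunction.
\item For every $v$ there is a self-adjoint $\xi$ in the Lie algebra of $G'$ such that $e^{\tau\xi}v$ converges, as $\tau\to+\infty$, to a vector whose orbit is closed.
\end{enumerate}
\end{theorem}

\begin{notation}
Let $u$ be a frame, with connection form $a$. Put $L_0=\de$ and $L_p\xi=[a_p,\xi]$ for $p\ge1$. Let $H_0=H$, let $H_p$ be the stabilizer of $a_p$ in $H_{p-1}$, and let $\h_p$ be its Lie algebra. With $\h_{-1}=\calA^0$, we have $\h_p=\h_{p-1}\cap\ker L_p$. Define
$$
U_p=\h_{p-1}\cap\h_p^\perp,\qquad W_p=L_p(\h_{p-1})\subset\calA^1 .
$$
Then $L_p\colon U_p\to W_p$ is bijective, and $\calA^0=U_0\oplus\dots\oplus U_p\oplus\h_p$ orthogonally. Only $U_0$ and $W_0$ can be infinite-dimensional. For $0\le i<p$ define linear forms
$$
r_{i,p}(\xi)=\frac12\sum_{\substack{q+q'=p+i\\ i<q,q'<p}}\scal{a_q}{L_{q'}\xi},\qquad
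\eps_{i,p}(\xi)=\scal{a_p}{L_i\xi}+r_{i,p}(\xi).
$$
\end{notation}

For every $\xi\in\h_{i-1}$ we have
\begin{equation}\label{eqn:leading}
D_a\xi=t^iL_i\xi+O(t^{i+1}).
\end{equation}
If $\xi$ is also self-adjoint, then $\scal{a_q}{L_{q'}\xi}$ is symmetric in $q,q'\ge1$ and vanishes when either index is less than $i$. So \eqref{eqn:two} becomes
\begin{equation}\label{eqn:expansion}
\scal{\Phi(a)}{\xi}=\tfrac12t^{2i}\scal{a_i}{L_i\xi}+\sum_{p>i}t^{p+i}\eps_{i,p}(\xi),
\end{equation}
where the first term is omitted for $i=0$.

\begin{defn}
A frame is \emph{$k$-normal} if, for all $1\le p\le k$:
\begin{itemize}
\item[$(\mathrm N_p)$] $\eps_{i,p}$ vanishes on $U_i$ for every $i<p$;
\item[$(\mathrm M_p)$] $a_p$ is a minimal vector for $H_{p-1}$.
\end{itemize}
These conditions involve only $a_1,\dots,a_k$. Every frame is $0$-normal.
\end{defn}

\begin{lemma}\label{lemma:structure}
Let $u$ be a $k$-normal frame.
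\begin{enumerate}
\item The groups $H_0,\dots,H_k$ are stable under $*$, and $W_0,\dots,W_k$ are mutually orthogonal.
\item Let $p>k$. One can change $u$, without changing $u_0,a_1,\dots,a_{p-1}$, so that $\eps_{i,p}$ vanishes on $U_i$ for all $i\le k$.
\item Suppose that $(\mathrm N_{k+1})$ holds. Then it still holds after the action of any element of $H_k$, and $W_{k+1}$ is orthogonal to $W_0,\dots,W_k$. Moreover, the constant terms of the solutions $\xi\in\calA^0[t]$ of $D_a\xi=O(t^{k+2})$ form exactly $\h_{k+1}$. Thus $\z_{k+1}=\Ad(u_0)\h_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) holds for $k=0$. Point (1) for $k+1$ follows from (1) and (3) for $k$, together with Theorem \ref{thm:RS}(2). So we assume (1) and prove the other two.

For $i\le k$ there is a unique $w_i\in W_i$ with $\scal{w_i}{L_i\xi}=-r_{i,p}(\xi)$ for all $\xi\in U_i$. This is linear algebra for $i\ge1$, and Hodge theory for $i=0$. It depends only on $a_1,\dots,a_{p-1}$. The form $\eps_{i,p}$ vanishes on $U_i$ exactly when the orthogonal projection of $a_p$ to $W_i$ is $w_i$. By \eqref{eqn:gauge} and \eqref{eqn:leading}, for $\xi\in U_i$,
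$$
\exp(t^{p-i}\xi)\cdot a=a-t^pL_i\xi+O(t^{p+1}).
$$
So the projections of $a_p$ to the orthogonal spaces $W_0,\dots,W_k$ can be prescribed independently. This proves (2).

Now take $p=k+1$, and put $W=\bigoplus_{i\le k}W_i$ and $w=\sum_{i\le k}w_i$. Condition $(\mathrm N_p)$ says that $a_p\in w+W^\perp$. The group $H_k$ fixes $a_1,\dots,a_k$ and is stable under $*$. Hence, for $i\le k$, it commutes with $L_i$ and preserves $U_i$, $W_i$ and $r_{i,p}$; it also preserves $W^\perp$. By uniqueness it fixes each $w_i$. Therefore it preserves $w+W^\perp$, and $W_p=[a_p-w,\h_k]\subset W^\perp$.

Elements of $\h_p$ satisfy $D_a\xi=O(t^{p+1})$. Conversely, let $\xi$ be a solution, and write $\xi=\xi^{(0)}+\dots+\xi^{(p)}+\xi'$ with $\xi^{(i)}\in U_i[t]$ and $\xi'\in\h_p[t]$. Let $v$ be the minimum over $i$ of $i+\operatorname{ord}_t\xi^{(i)}$. If $v\le p$, then by \eqref{eqn:leading} the coefficient of $t^v$ in $D_a\xi$ is $\sum_iL_i\xi^{(i)}_{v-i}$. This is nonzero, because the $W_i$ are independent and $L_i$ is injective on $U_i$. So $v>p$, and the constant term of $\xi$ lies in $\h_p$. Finally, $\xi\mapsto u\xi u^{-1}$ identifies the solutions modulo $t^{p+1}$ with the elements of $\g\otimes A_p$ fixed by $\Ad\rho^{[p]}$.
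\end{proof}

\begin{prop}\label{prop:normal}
Suppose that $\rho$ has a $(p-1)$-normal frame $u$, where $1\le p\le m$. If $\rho^{[p]}$ is semisimple, then $\rho$ has a $p$-normal frame. If $\z_p=\z_{p-1}$, then it has one with the same constant term as $u$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:structure}(2) we may assume $(\mathrm N_p)$. If $\z_p=\z_{p-1}$, then $\h_p=\h_{p-1}$ by Lemma \ref{lemma:structure}(3), and $(\mathrm M_p)$ is automatic.

Suppose that $\rho^{[p]}$ is semisimple. The action of $H_{p-1}$ preserves $(p-1)$-normality and $(\mathrm N_p)$. By Theorem \ref{thm:RS}(1), it is therefore enough to show that $H_{p-1}\cdot a_p$ is closed. Choose a self-adjoint $\xi\in\h_{p-1}$ such that $b=\lim_{\tau\to+\infty}e^{\tau\xi}\cdot a_p$ exists and has a closed orbit. We shall prove that $b\in H_{p-1}\cdot a_p$.

The form $a_p$ takes values in the sum of the nonpositive eigenspaces of $\ad\xi$. So the subspaces $F_\lambda=\bigoplus_{\mu\le\lambda}\ker(\xi-\mu)$ of $\R^n$ are stable under $\rho_0$ and under $a_1,\dots,a_p$. It follows that the modules $u(F_\lambda\otimes A_p)$ are independent of the point of $\tM$, and form a flag of $\rho^{[p]}$-stable direct summands. By semisimplicity this flag has a stable splitting.

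Consider the endomorphism which acts as $\lambda$ on the piece of index $\lambda$, and conjugate it back by $u$. We obtain an equivariant $\gl_n\otimes A_p$-valued function $\xi'$ with $D_a\xi'=O(t^{p+1})$, such that $\xi'-\xi$ takes values in the negative eigenspaces of $\ad\xi$. The projection $\gl_n\to\g$ along $\mathfrak m$ commutes with $D_a$ and $\ad\xi$, so we may suppose that $\xi'$ is $\g$-valued.

By Lemma \ref{lemma:structure}(3), the constant term $\xi_0'$ lies in $\h_p$. In particular $\xi_0'\in\xi+\mathfrak n$, where $\mathfrak n$ is the sum of the negative eigenspaces of $\ad\xi$ on $\h_{p-1}$. Since $\mathfrak n$ is nilpotent and $\ad\xi$ is invertible on it, $\xi_0'=\Ad(z)\xi$ for some $z\in\exp\mathfrak n\subset H_{p-1}$. As $\xi_0'$ commutes with $a_p$, the element $\xi$ commutes with $z^{-1}\cdot a_p$. Hence
$$
z^{-1}\cdot a_p=e^{\tau\xi}z^{-1}\cdot a_p=\big(e^{\tau\xi}z^{-1}e^{-\tau\xi}\big)\,e^{\tau\xi}\cdot a_p\longrightarrow b ,
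$$
so $b=z^{-1}\cdot a_p$.
\end{proof}

\section{Deformations of arbitrary order}\label{sec:formal}

\begin{prop}\label{prop:solve}
Let $k\le m\le2k+1$, and let $u$ be a $k$-normal frame of $\rho\colon\Gamma\to G(A_m)$. Then $u_0\cdot f_0$ is the central value of a $\rho$-equivariant harmonic map of order $m$. If $k=m$, then $u\cdot f_0$ itself is harmonic.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemma:structure}(2) for $p=k+1,\dots,m$ in turn. Afterwards $\eps_{i,p}$ vanishes on $U_i$ whenever $i\le k$ and $i<p\le m$. By \eqref{eqn:expansion} and the conditions $(\mathrm M_i)$, $\Phi(a)$ is orthogonal to the self-adjoint elements of $U_0,\dots,U_k$. For self-adjoint $\xi\in\h_k$, \eqref{eqn:two} gives $\scal{\Phi(a)}{\xi}=O(t^{2k+2})$, which is zero in $A_m$. All these spaces are stable under $*$, and $\Phi(a)$ is self-adjoint. So $\Phi(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
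Necessity and uniqueness are Proposition \ref{prop:necessity}. Suppose that $\rho^{[0]},\dots,\rho^{[k]}$ are semisimple. Corlette's theorem provides $f_0$, Proposition \ref{prop:normal} provides a $k$-normal frame $u$, and Proposition \ref{prop:solve} provides a harmonic map with central value $u_0\cdot f_0$.

By uniqueness, any other central value is $z_0u_0\cdot f_0$, where $z_0$ is the constant term of an element $z$ centralizing $\rho^{[k]}$. Conversely, for any such $z$, the product $zu$ is a frame of $\rho^{[k]}$ with the same connection form as $u$ modulo $t^{k+1}$. It lifts to a $k$-normal frame of $\rho$, so $z_0u_0\cdot f_0$ extends to order $m$.
\end{proof}

\begin{cor}\label{cor:given}
A given harmonic map $f_0$ extends to order $m$ if and only if there is a $\lfloor m/2\rfloor$-normal frame, relative to $f_0$, with $u_0=1$.
\end{cor}
\begin{proof}
Sufficiency is Proposition \ref{prop:solve}. If $f_0$ extends, the proof above gives a normal frame $u$ with $u_0\cdot f_0=f_0$. Then $u_0^*u_0=1$, so $u_0$ acts isometrically on $\calA^i$, and $uu_0^{-1}$ is again normal.
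\end{proof}

If $u_0=1$, then $a_1$ is a closed form representing the class of the first order deformation in $H^1(M,\Ad\rho_0)$. Condition $(\mathrm N_1)$ says that $a_1$ is the harmonic representative $\omega$ of this class. We obtain:

\begin{cor}\label{cor:second}
For $m=2$ or $3$, the map $f_0$ extends to order $m$ if and only if $\omega$ is a minimal vector for $H$. In particular, in the terminology of \cite[\S5]{Sp14}, every deformable map is $\mathbb C$-deformable.
\end{cor}

Indeed, minimality of $\omega$ is one of the equivalent forms of $\mathbb C$-deformability in \cite[Proposition 5.10]{Sp14}.

\section{A uniform estimate on the harmonic metric}\label{sec:uniform}

In this section $C$ denotes various constants depending only on $M$, $n$, $S$ and $B$. For a function $X\colon S\to\gl_n$ we write $\|X\|_y^2=\sum_{\gamma\in S}|X(\gamma)|_y^2$. The next proposition is a quantitative form of the fact that a stable subspace of a harmonic bundle has a stable orthogonal complement.

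\begin{prop}\label{prop:balanced}
Let $\rho\colon\Gamma\to\GL_n(\R)$ satisfy $\|\rho\|_y\le B$ for some $y\in N_n$, and let $f\colon\tM\to N_n$ be $\rho$-equivariant and harmonic. There is $\bar y\in N_n$ with $\dist(\bar y,f(\tx_0))\le C$ such that every $\bar y$-orthogonal projection $\pi_0$ satisfies
\begin{equation}\label{eqn:balanced}
\big\|[\rho,\pi_0]\big\|_{\bar y}\le C\,\big\|(1-\pi_0)\rho\,\pi_0\big\|_{\bar y}.
\end{equation}
\end{prop}
\begin{proof}
The equivariant metric $\sum_\gamma\varphi(\gamma^{-1}x)\,\rho(\gamma)\cdot y$ has energy at most $C$. So does $f$, which minimizes the energy. By the Bochner formula of \cite{ES64}, the energy density of $f$ is a subsolution of a fixed linear elliptic equation on $M$. The mean value inequality then gives $|\de f|\le C$.

Let $\bar y$ be the linear average of the inner products $f(x)$ over $\Omega_0$. On any fixed compact subset of $\tM$, the $f(x)$ are uniformly equivalent to $\bar y$. Consequently $\|\rho\|_{\bar y}\le C$. We use $\bar y$ to measure matrices.

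Let $F$ be the image of $\pi_0$, and put $\eps=\|(1-\pi_0)\rho\pi_0\|_{\bar y}$. We may assume that $\eps$ is small, since otherwise \eqref{eqn:balanced} is trivial. For $\gamma$ in any fixed finite subset of $\Gamma$, induction on word length gives $|(1-\pi_0)\rho(\gamma)\pi_0|\le C\eps$. So $\rho(\gamma)$ is within $C\eps$ of an invertible matrix preserving $F$.

We first spread $F$ out to an equivariant subbundle. Consider
$$
T(x)=\sum_\gamma\varphi(\gamma^{-1}x)\,\rho(\gamma)\pi_0\rho(\gamma)^{-1}.
$$
It is equivariant, and equals $\pi_0$ on $\Omega_0$. The projections onto $F$ form an affine space. Hence, near a compact fundamental domain, $T$ is within $C\eps$ in the $C^1$ norm of a $C^1$-bounded field of projections onto $F$. The same is then true of the spectral projection $P(x)$ of $T(x)$ for the eigenvalues near $1$. Its image $\calF(x)$ is an equivariant subbundle, equal to $F$ on $\Omega_0$. Near the fundamental domain it is spanned by the sections $P(x)v$, $v\in F$, whose derivatives are bounded by $C\eps|v|$.

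Let $\pi(x)$ be the $f(x)$-orthogonal projection onto $\calF(x)$. We have just shown that $|(1-\pi)\de\pi|\le C\eps$. Apply \eqref{eqn:CW} with $f_0=f$ and $a=0$. It gives
$$
\|\de\pi\|_{L^2(M)}^2=2\|(1-\pi)\de\pi\|^2_{L^2(M)}\le C\eps^2 .
$$
Let $\Omega$ be a fixed bounded connected smooth domain containing $\Omega_0$ and all $\gamma\Omega_0$, $\gamma\in S$. Let $\bar\pi$ be the average of $\pi$ over $\Omega_0$; it is a projection onto $F$. By the Poincar\'e inequality, $\|\pi-\bar\pi\|_{L^2(\Omega)}\le C\eps$. The average of $\pi$ over $\gamma\Omega_0$ is $\rho(\gamma)\bar\pi\rho(\gamma)^{-1}$, so $\|[\rho,\bar\pi]\|_{\bar y}\le C\eps$.

It remains to compare $\bar\pi$ with $\pi_0$. For $v\in F$, $v'\in\R^n$ and $x\in\Omega_0$ we have $f(x)\big(v,(1-\pi(x))v'\big)=0$. Therefore
$$
\big|\bar y\big(v,(1-\bar\pi)v'\big)\big|=\frac1{\operatorname{vol}\Omega_0}\Big|\int_{\Omega_0}f(x)\big(v,(\pi(x)-\bar\pi)v'\big)\Big|\le C\eps\,|v|\,|v'| .
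$$
So $\pi_0-\bar\pi=\pi_0(1-\bar\pi)$ has norm at most $C\eps$, and \eqref{eqn:balanced} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The nearest point projection $N_n\to N$ is $G$-equivariant and $1$-Lipschitz. It does not increase energy, so it sends $\rho$-equivariant harmonic maps to harmonic maps. Hence, for $y\in N$, the distance from $y$ to $\Har(\rho)$ is the same whether we work with $G$ or with $\GL_n(\R)$. We may thus assume $G=\GL_n(\R)$, and must bound the Hausdorff distance between $\Har(\rho)$ and $\Min(\rho)$.

The conjugacy class of $(\rho(\gamma))_{\gamma\in S}$ is closed. Indeed, the limit in Theorem \ref{thm:RS}(3) is the graded representation of a stable flag, and this is conjugate to $\rho$. By Theorem \ref{thm:RS}(1), $\Min(\rho)$ is then one orbit of the centralizer of $\rho$. So is $\Har(\rho)$, by Theorem \ref{thm:A} for $m=0$. It is therefore enough to find one point in each set, at distance at most $C$ from each other.

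Take $y\in\Min(\rho)$ and a harmonic map $f$, and let $\bar y$ be as in Proposition \ref{prop:balanced}. Minimality says that $\sum_{\gamma\in S}[\rho(\gamma),\rho(\gamma)^*]=0$, with adjoints taken for $y$. Pairing this with a $y$-orthogonal projection $\pi$ gives
\begin{equation}\label{eqn:KN}
\|\pi\rho(1-\pi)\|_y=\|(1-\pi)\rho\pi\|_y .
\end{equation}
Decompose $\R^n=\bigoplus E_i$, orthogonally for both $y$ and $\bar y$, with $\bar y=\lambda_iy$ on $E_i$ and $\lambda_1<\lambda_2<\cdots$. A block $X\colon E_j\to E_i$ satisfies $|X|_{\bar y}^2=(\lambda_i/\lambda_j)|X|_y^2$. Fix $l$, let $\pi$ be the projection onto $\bigoplus_{i>l}E_i$, and put $\kappa=\lambda_{l+1}/\lambda_l$. If $\theta$ is the common value in \eqref{eqn:KN}, then \eqref{eqn:balanced} gives
$$
\kappa^{1/2}\theta\le\|\pi\rho(1-\pi)\|_{\bar y}\le C\|(1-\pi)\rho\pi\|_{\bar y}\le C\kappa^{-1/2}\theta .
$$
So either $\kappa\le C$, or $\pi$ commutes with $\rho$.

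Cut the sequence $(\lambda_i)$ at every ratio larger than $C$. This splits $\R^n$ into $\rho$-stable subspaces, on each of which the $\lambda_i$ vary by a factor at most $C^n$. Rescaling $y$ by a constant on each of these subspaces is the action of an element of the centralizer. It produces a point of $\Min(\rho)$ at bounded distance from $\bar y$, hence from $f(\tx_0)$.
\end{proof}

\section{Convergence}\label{sec:convergence}

We say \emph{regular} for smooth or real analytic, according to the case. A family of equivariant maps is regular if it is so with values in the $C^r$ maps on a compact fundamental domain. The integer $r\ge2$ can be prescribed arbitrarily.

\begin{lemma}\label{lemma:type}
A real analytic family $\rho_t$ is of finite type.
\end{lemma}
\begin{proof}
Put the map $\g\to\g^S$, $\xi\mapsto(\Ad\rho_t(\gamma)\xi-\xi)_\gamma$, in Smith normal form over the ring of convergent series. Let $t^{\delta_1},\dots,t^{\delta_l}$ be its nonzero diagonal entries. Then $\dim\z_j=\dim\g-\#\{i:\delta_i\le j\}$. For large $j$ this is $\dim\g-l$, which is the dimension of the kernel at every small $t\ne0$.
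\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear.

\begin{proof}[Proof that (2) implies (3)]
Let $F\subset A_j^n$ be a stable direct summand. After a change of basis which is polynomial in $t$ and invertible at $t=0$, it is spanned by the first coordinate vectors. The lower left block of $\rho_t(\gamma)$ is then $O(t^{j+1})$. The projections onto this coordinate subspace are the matrices
$$
\pi(Y)=\begin{pmatrix}1&Y\\0&0\end{pmatrix}.
$$
Apply Proposition \ref{prop:balanced} to $\rho_{t_\nu}$ and $f_\nu$. The resulting inner products $\bar y_\nu$ are bounded in $N_n$. So their orthogonal projections are $\pi(Y_\nu)$ with $Y_\nu$ bounded, and
$$
[\rho_{t_\nu}(\gamma),\pi(Y_\nu)]=O(t_\nu^{j+1}),\qquad\gamma\in S .
$$
The equations $[\rho_t(\gamma),\pi(Y)]=0$ form an inhomogeneous linear system in $Y$. Replace its coefficients by their Taylor polynomials of degree $j$, and put it in Smith normal form over the convergent series. Each equation then reads $t^{e_i}Y_i=b_i(t)$, where $e_i=\infty$ is allowed. It has bounded solutions at $t=t_\nu$ up to an error $O(t_\nu^{j+1})$. Hence $b_i$ is divisible by $t^{\min(e_i,j+1)}$, and the system has a solution over $A_j$. The kernel of the corresponding $\pi(Y)$ is a stable complement to $F$.
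\end{proof}

\begin{proof}[Proof that (4) implies (1), and of the last assertion]
By Propositions \ref{prop:normal} and \ref{prop:solve}, some harmonic map extends to order $2\delta$. Take any such map as $f_0$, and put $\ell=4\delta+1$. Corollary \ref{cor:given} gives a $\delta$-normal frame with $u_0=1$. Since $\z_p=\z_{p-1}$ for $p>\delta$, Proposition \ref{prop:normal} improves it to an $\ell$-normal frame with $u_0=1$. By Lemma \ref{lemma:frames}, this is the expansion of a regular frame $u_t$.

Let $a(t)$ be the connection form of $u_t$, and $D_t=D_{a(t)}$. We have $\h_\ell=\h_\delta=\z_\delta$. Together with Proposition \ref{prop:solve}, this gives
\begin{equation}\label{eqn:approx}
\Phi(a(t))=O(t^{4\delta+2}),\qquad D_t\xi=O(t^{4\delta+2})\quad\text{for }\xi\in\h_\delta .
\end{equation}
We first solve the equation orthogonally to $\h_\delta$, and then show that the remaining component vanishes.

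\emph{The linearized operator.} Let $U=U_0\oplus\dots\oplus U_\delta=\h_\delta^\perp$, and let $\Pi$ be the orthogonal projection onto $U$. For $r$ large, let $X^r$ be the completion of the self-adjoint part of $U$ in the Sobolev norm $W^{r,2}$. The map
$$
\Psi(t,s)=\Pi\,\Phi\big(e^s\cdot a(t)\big)
$$
is regular from a neighborhood of $0$ in $\R\times X^{r+2}$ to $X^r$. By \eqref{eqn:three}, $\partial_s\Psi(t,0)=-J_t$, where $\scal{J_t\xi}{\eta}=\scal{D_t\xi}{D_t\eta}$.

Let $\Theta_t$ act on $U_i$ as multiplication by $t^{-i}$. By \eqref{eqn:leading}, the operator $\bar D_t=D_t\Theta_t$ on $U$ extends regularly to $t=0$, and $\bar D_0=\bigoplus L_i$. Put $T_t=\Theta_tJ_t\Theta_t$, so that $\scal{T_t\xi}{\eta}=\scal{\bar D_t\xi}{\bar D_t\eta}$. The spaces $U_i$ with $i\ge1$ are finite-dimensional and consist of smooth sections. Hence $T_t\colon X^{r+2}\to X^r$ also extends regularly to $t=0$.

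Since the $W_i$ are orthogonal, $T_0$ is block diagonal. Its block on $U_0$ is the Jacobi operator of $f_0$, restricted to the orthogonal of its kernel. Its other blocks are positive definite matrices. Thus $T_t$ is invertible for small $t$, and
$$
R_t=(t^\delta\Theta_t)\,T_t^{-1}\,(t^\delta\Theta_t)\colon X^r\to X^{r+2}
$$
is regular and satisfies $J_tR_t=t^{2\delta}$.

\emph{The projected equation.} By Taylor's formula and \eqref{eqn:approx},
$$
\Psi(t,t^{2\delta+1}\sigma)=-t^{2\delta+1}J_t\sigma+t^{4\delta+2}Q(t,\sigma)
$$
with $Q$ regular. This vanishes as soon as $\sigma=tR_tQ(t,\sigma)$. The implicit function theorem solves the latter equation near $(0,0)$. We obtain a regular $s(t)$ with $s(0)=0$ such that
$$
\Phi_t:=\Phi\big(e^{s(t)}\cdot a(t)\big)\in\h_\delta .
$$

\emph{The remaining component.} Fix a small $t\neq0$. Since the family is of finite type, the kernel $Z_t$ of $D_t$ on $\calA^0$ has dimension $\dim\h_\delta$. Write $\zeta\in Z_t$ as $\zeta'+\zeta''$, with $\zeta'\in U$ and $\zeta''\in\h_\delta$. The operator $\bar D_0$ is bounded below on $U$, from $W^{1,2}$ to $L^2$, and hence so is $\bar D_t$, uniformly in $t$. Using \eqref{eqn:approx}, we get constants $c,c'>0$ with
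$$
c\,|t|^\delta\|\zeta'\|\le\|D_t\zeta'\|=\|D_t\zeta''\|\le c'|t|^{4\delta+2}\|\zeta''\| .
$$
So $\zeta\mapsto\zeta''$ is injective on $Z_t$, hence bijective onto $\h_\delta$, and $\|\zeta'\|=O(t)\|\zeta''\|$.

Choose $\zeta\in Z_t$ with $\zeta''=\Phi_t$. The section $e^{s(t)}\zeta e^{-s(t)}$ is parallel for $e^{s(t)}\cdot a(t)$. By \eqref{eqn:one},
$$
0=\big\langle\Phi_t,e^{s(t)}\zeta e^{-s(t)}\big\rangle=(1+O(t))\,\|\Phi_t\|^2 .
$$
Hence $\Phi_t=0$ for small $t$. The maps $f_t=u_te^{-s(t)}\cdot f_0$ are therefore harmonic, and they form a regular family through $f_0$.
\end{proof}

\subsection{Arbitrary analytic curves}
When the conditions of Theorem \ref{thm:B} fail, the degeneration is accounted for by a conjugation.

\begin{cor}\label{cor:puiseux}
Let $\rho_t$ be a real analytic family which is reductive for small $t>0$. There are an integer $e\ge1$ and a curve $g(s)$ in $G$, meromorphic at $s=0$, such that $\sigma_s=g(s)^{-1}\rho_{s^e}\,g(s)$ is analytic at $s=0$ and satisfies the conditions of Theorem \ref{thm:B}. Thus there are $\rho_{s^e}$-equivariant harmonic maps $g(s)\cdot f'_s$ with $f'_s$ analytic in $s$. In particular, for small $t>0$ the energy of $\rho_t$ is a convergent power series in $t^{1/e}$.
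\end{cor}
\begin{proof}
Let $o$ be the standard inner product. By Theorem \ref{thm:C} there is a constant $C$ such that, for each small $t>0$, one can find $g\in G$ and $g'\in\GL_n(\R)$ with
$$
g'\cdot o\in\Min(\rho_t),\qquad|g^{-1}g'|_o+|g'^{-1}g|_o\le C .
$$
These conditions are semialgebraic in $g$, $g'$ and $(\rho_t(\gamma))_{\gamma\in S}$. The field of convergent real Puiseux series is real closed. By the Tarski--Seidenberg principle, the conditions therefore have a solution $g(s),g'(s)$ which is meromorphic in some $s=t^{1/e}$.

For small $s>0$, the representation $\sigma_s$ is bounded, so it is analytic at $s=0$. Moreover $\dist(o,\Min(\sigma_s))$ is bounded, and by Theorem \ref{thm:C} so is $\dist(o,\Har(\sigma_s))$. This is condition (2) of Theorem \ref{thm:B}.
\end{proof}

By condition (3) of Theorem \ref{thm:B}, the same $e$ and $g(s)$ work for every Riemannian metric on $M$.

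\subsection{K\"ahler manifolds}
We use the following theorem of Goldman--Millson and Simpson \cite{GM88}, \cite[\S2]{Si92}. If $M$ is compact K\"ahler, $G'$ is a real algebraic group and $\rho_0\colon\Gamma\to G'$ is reductive, then the germ of $\Hom(\Gamma,G')$ at $\rho_0$ is a quadratic cone. In particular, a tangent vector which extends to the second order is tangent to an analytic curve. Recall also that the class of a closed form $\omega$ extends to the second order exactly when $[\omega,\omega]$ is exact \cite{GM88}.

\begin{cor}\label{cor:kahler}
Let $M$ be compact K\"ahler, $f_0$ a $\rho_0$-equivariant harmonic map, and $\omega\in\calA^1$ a harmonic form. There is a real analytic family of representations $\rho_t$ and harmonic maps $f_t$ through $(\rho_0,f_0)$, whose first order deformation has class $[\omega]$, if and only if $[\omega,\omega]$ is exact and $\omega$ is minimal for $H$.
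\end{cor}
\begin{proof}
Necessity follows from Corollary \ref{cor:second}. Conversely, let $\h_1$ be the stabilizer of $\omega$ in the Lie algebra of $H$, and let $G'$ be the centralizer of $\h_1$ in $G$. Since $\omega$ is minimal, $G'$ is stable under adjunction, hence reductive. It contains $\rho_0(\Gamma)$, and $\omega$ takes values in its Lie algebra $\g'$. As $\g'$ is a direct summand of the $G'$-module $\g$, the form $[\omega,\omega]$ is exact with coefficients in $\g'$.

So there is an analytic curve $\rho_t$ in $\Hom(\Gamma,G')$ with tangent class $[\omega]$. It is centralized by $\h_1$, and $\z_1=\h_1$ by Lemma \ref{lemma:structure}(3). Hence its depth is at most $1$. By Corollary \ref{cor:second}, $f_0$ extends to order $2$, so $\rho^{[1]}$ is semisimple. Theorem \ref{thm:B} now applies.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section $G=\SL_2(\R)$, and $e_+$, $e_-$ are the upper and lower elementary nilpotent matrices. In the first two examples, $\Gamma$ surjects onto the free group on $\gamma_1,\gamma_2$, and $\sigma_{\lambda,\mu}$ is the representation
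$$
\gamma_1\mapsto\exp(\lambda e_+),\qquad\gamma_2\mapsto\exp(\mu e_-).
$$
For $\lambda\mu\ne0$ it is Zariski dense, so it has a unique harmonic map.

\begin{example}\label{ex:orders}
Let $\rho_t=\sigma_{t^p,t^q}$ with $1\le p\le q$. For $j<p$, the truncation $\rho^{[j]}$ is trivial, hence semisimple. For $j\ge q$ it is semisimple too, because it has no stable summand of rank one: a generator $(v_1,v_2)$ would satisfy $t^pv_2^2=t^qv_1^2=0$, while $v_1$ or $v_2$ is a unit.

If $p=q$, the harmonic maps therefore extend analytically through the trivial representation. If $p<q$, the first coordinate line is stable under $\rho^{[p]}$ and has no stable complement. Harmonic maps then exist to order $2p-1$ but not to order $2p$, and the actual harmonic maps diverge as $t\to0$. Since $\rho^{[q]}$ is semisimple, it is not enough in Theorem \ref{thm:A} to test the last truncation.
\end{example}

\begin{example}\label{ex:flat}
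Let $\lambda(t)=e^{-1/t^2}$ and $\mu(t)=(2+\sin(1/t))\lambda(t)$. The family $\sigma_{\lambda(t),\mu(t)}$ is smooth, and all its truncations are trivial. For $t\ne0$ it is the conjugate of $\sigma_{c,c}$ by $\diag(\kappa,\kappa^{-1})$, where $c^2=\lambda\mu$ and $\kappa^4=\lambda/\mu$. By Example \ref{ex:orders}, the harmonic maps of $\sigma_{c,c}$ converge as $c\to0$. So those of our family are bounded, but have no limit at $t=0$. Thus Theorem \ref{thm:B} fails for smooth families which are not of finite type.
\end{example}

\begin{example}\label{ex:two}
Let $M$ be the connected sum of four copies of $S^1\times S^2$, so that $\Gamma$ is free on $\gamma_1,\dots,\gamma_4$. Place the handles symmetrically, so that an involution $\iota$ fixes the base point and exchanges $\gamma_1$ with $\gamma_3$ and $\gamma_2$ with $\gamma_4$. For $t=(t_1,t_2)\in\R^2$ define $\rho_t$ by
$$
\gamma_1\mapsto e^{t_1e_+},\qquad\gamma_2\mapsto e^{t_2e_+},\qquad\gamma_3\mapsto e^{-t_1e_-},\qquad\gamma_4\mapsto e^{-t_2e_-}.
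$$
It is Zariski dense for $t\ne0$. If $w$ is the rotation by a right angle, then $\rho_t\circ\iota_*=w\rho_tw^{-1}$.

First give $M$ an $\iota$-invariant metric, and let $\tilde\iota$ be the lift of $\iota$ fixing $\tx_0$. Take for $f_0$ the constant map to the standard inner product $o$. With an invariant $\varphi$, the construction of Lemma \ref{lemma:frames} gives frames such that $u_t\circ\tilde\iota=wu_tw^{-1}$. Consider the equation $\Phi(e^s\cdot a(t))=0$ on the self-adjoint sections with $s\circ\tilde\iota=wsw^{-1}$. No nonzero constant section has this symmetry, so the linearization at the origin is invertible. The implicit function theorem gives harmonic maps which are analytic in $(t_1,t_2)$.

Now give $M$ any metric, and let $\alpha_1,\dots,\alpha_4$ be the harmonic forms dual to the generators. As in Example \ref{ex:orders}, Theorem \ref{thm:B} applies along each coordinate axis. Along the first axis the tangent direction is $\omega=\alpha_1e_+-\alpha_3e_-$, whose stabilizer is $\{\pm1\}$. By Corollary \ref{cor:second}, the harmonic maps converge to the unique constant metric for which $\omega$ is minimal. Since $e_+^*=e_-$, a form $\alpha e_+-\alpha'e_-$ is minimal for $o$ exactly when $\|\alpha\|=\|\alpha'\|$. So the limit is
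$$
\diag(\kappa,\kappa^{-1})\cdot o,\qquad\kappa^4=\|\alpha_1\|/\|\alpha_3\| .
$$
Along the second axis the same holds with $\kappa^4=\|\alpha_2\|/\|\alpha_4\|$.

For the invariant metric both ratios equal $1$. Transport that metric by a $\nu$-fold handle slide, so that the norm of $[\alpha_2]$ becomes the old norm of $[\alpha_2]+\nu[\alpha_1]$, while the other three norms are unchanged. For large $\nu$ the two ratios differ. For this metric the same family $\rho_t$ has no continuous family of harmonic maps. By Corollary \ref{cor:second}, it does not even have a harmonic map over $\R[t_1,t_2]/(t_1,t_2)^3$.
\end{example}

\end{document}
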